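\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cp}{\rtimes_{\alpha,r}^{\sigma}}
\newcommand{\bcp}{\mathbin{\bar{\rtimes}}_{\alpha,r}^{\sigma}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Maximal ideals of twisted crossed products]{A short proof of the maximal ideal correspondence for twisted crossed products over C*-simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bryder and Kennedy showed that the maximal ideals of a reduced twisted crossed product over a C*-simple group correspond bijectively to the maximal invariant ideals of the coefficient algebra. We give a short proof that starts from the definition of C*-simplicity. It consists of two applications of one elementary lemma about means, and it uses neither the Furstenberg boundary nor Powers' averaging property. A third application of the lemma yields their theorem on tracial states.
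\end{abstract}

\maketitle

\section{Introduction}

A discrete group $G$ is called \emph{C*-simple} when $C^*_r(G)$ has no closed two-sided ideals other than $0$ and itself. This note concerns the effect of that property on the ideals of reduced crossed products by $G$.

Powers \cite{Pow} obtained the first examples, the non-abelian free groups, by an averaging argument. De la Harpe and Skandalis \cite{HS} carried his method over to crossed products, and B\'edos \cite{Bed} to twisted crossed products. B\'edos and Conti \cite{BC} then determined the maximal ideals for exact twisted systems that have a suitable averaging property.

Results for arbitrary C*-simple groups came after Kalantar and Kennedy \cite{KK} characterized these groups by their action on the Furstenberg boundary $\partial_FG$. Breuillard, Kalantar, Kennedy and Ozawa \cite{BKKO} settled the question of simplicity for untwisted crossed products, and Bryder and Kennedy \cite[Theorem 1.1]{BK} proved the following theorem. In it $A$ is unital, and $I\bcp G$ is the kernel of the canonical map from $A\cp G$ onto the reduced crossed product of $A/I$. No exactness or countability is assumed.

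\begin{theorem}[Bryder--Kennedy]\label{main}
Suppose that $G$ is C*-simple and that $(A,G,\alpha,\sigma)$ is a twisted C*-dynamical system. Then
\[
I\mapsto I\bcp G\qquad\text{and}\qquad J\mapsto J\cap A
\]
are mutually inverse bijections between the maximal $G$-invariant ideals of $A$ and the maximal ideals of $A\cp G$.
\end{theorem}

Since $0\bcp G=0$, there is an immediate consequence.

\begin{cor}
In the setting of Theorem \ref{main}, $A\cp G$ is simple exactly when $0$ and $A$ are the only $G$-invariant ideals of $A$.
\end{cor}

We know of two earlier routes to Theorem \ref{main}. Both start from the freeness of the action on $\partial_FG$, whose proof in \cite{BKKO} uses the universal property of $\partial_FG$, its extremal disconnectedness, and Frol\'ik's theorem on fixed point sets. The route taken in \cite{BK}, and in a related setting by Amrutam, Hirshberg and Seth \cite{AHS}, moves ideals to and from a second crossed product, that of $A\otimes C(\partial_FG)$. The ideals of that algebra are controlled by means of Arveson's extension theorem. The other route can be assembled from the literature. Freeness gives Powers' averaging property for $C^*_r(G)$, by Haagerup \cite{Haa} and Kennedy \cite{Ken}, and also for crossed products \cite[Section 3]{BK}, \cite[Section 2]{AK}. One then follows \cite{BC}, with $I\bcp G$ in place of the ideal generated by $I$.

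The proof below needs no freeness theorem, no second crossed product and no norm averaging. We work with a single orbit $X$ of means on $G$. Lemma \ref{conc} says that an invariant closed convex set of states contains a state concentrated on any prescribed non-empty open subset of $X$. Applied to extensions of the canonical trace, the lemma gives an open set that is disjoint from finitely many prescribed translates of itself. Applied to the states vanishing on a proper ideal $J$, it then shows that the canonical conditional expectation sends $J$ into a proper ideal. The theorem follows formally. Apart from the basic properties of crossed products, we quote only textbook functional analysis and the fact that the quasi-regular representation attached to an amenable subgroup is weakly contained in the regular one.

The ingredients have clear ancestors. Lemma \ref{conc} is a form of the fact that the closure of the extreme points of an irreducible convex $G$-space is a boundary \cite[Theorem III.2.3]{Gla}, and its proof is the argument for Bauer's characterization of extreme points \cite[Section 1]{Phe}. Subsets of $G$ that are large in a related sense are studied by Kennedy, Raum and Salomon \cite{KRS}. The use of a quasi-regular representation in Proposition \ref{disp} comes from \cite[Section 3.2]{BKKO}. Concentrating states by conjugation is a method of \cite{BKKO,Haa,BK}, and cutting down by a projection of $\ell^\infty(G)$ goes back to \cite{Pow}. The reduction of Theorem \ref{main} to Proposition \ref{proper} follows \cite[Lemma 2.1, Proposition 3.5 and Theorem 3.7]{BC}. Our contribution is to make one lemma, applied inside the regular representation and inside $\ell^2(X)$, do the work of all the intermediate theory.

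The lemma also recovers \cite[Theorem 1.3]{BK}. Let $R_a(G)$ be the largest amenable normal subgroup of $G$.

\begin{theorem}[Bryder--Kennedy]\label{traces}
For any twisted C*-dynamical system $(A,G,\alpha,\sigma)$, each tracial state on $A\cp G$ vanishes on $a\lambda_\sigma(g)$ for all $a\in A$ and $g\notin R_a(G)$.
\end{theorem}

Section \ref{prelim} fixes notation and lists the standard facts that we use. Section \ref{orbit} constructs $X$ and establishes its two properties. Theorem \ref{main} is proved in Section \ref{ideals}, and Theorem \ref{traces} in Section \ref{tr}.

Ideals are closed and two-sided unless we say otherwise, and maximal ($G$-invariant) ideals are maximal among the proper ones. We write $1$ for the identity of $G$, $1_U$ for the indicator function of a set $U$, and $\BB(H)$ for the bounded operators on a Hilbert space $H$. Sets of states carry the weak$^*$ topology.

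\section{Preliminaries}\label{prelim}

\subsection{Twisted C*-dynamical systems}
A twisted C*-dynamical system $(A,G,\alpha,\sigma)$ consists of a unital C*-algebra $A$, a discrete group $G$, automorphisms $\alpha_s$ of $A$ and unitaries $\sigma(s,t)\in A$ such that $\sigma(s,1)=\sigma(1,s)=1$ and
\[
\alpha_r\alpha_s=\operatorname{Ad}(\sigma(r,s))\,\alpha_{rs},\qquad
\sigma(r,s)\sigma(rs,t)=\alpha_r(\sigma(s,t))\sigma(r,st)
\]
for $r,s,t\in G$. Represent $A$ faithfully and unitally on $H$. The reduced crossed product $B=A\cp G$ is generated on $H\otimes\ell^2(G)$ by a copy of $A$ and unitaries $\lambda_\sigma(g)$, acting by
\begin{equation}\label{reg}
\begin{aligned}
a(\xi\otimes\delta_t)&=\alpha_{t^{-1}}(a)\xi\otimes\delta_t,\\
\lambda_\sigma(g)(\xi\otimes\delta_t)&=\sigma(t^{-1}g^{-1},g)\xi\otimes\delta_{gt}.
\end{aligned}
\end{equation}

The following facts are standard; see \cite[Section 2]{BC}. Finite sums $\sum a_g\lambda_\sigma(g)$ are dense in $B$. There is a faithful conditional expectation $E\colon B\to A$ that sends such a sum to $a_1$, and
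\[
E(\lambda_\sigma(g)b\lambda_\sigma(g)^*)=\alpha_g(E(b)),\qquad b\in B,\ g\in G.
\]
For a proper $G$-invariant ideal $I$ of $A$, the quotient map $A\to A/I$ extends to a $*$-homomorphism of reduced crossed products that intertwines their expectations. Since the expectation onto $A/I$ is faithful, the kernel of this homomorphism is
\[
I\bcp G=\{b\in B: E(b^*b)\in I\}.
\]
Hence, for every ideal $J$ of $B$,
\begin{equation}\label{ker}
(I\bcp G)\cap A=I,\qquad\text{and}\qquad E(J)\subset I\ \Longrightarrow\ J\subset I\bcp G.
\end{equation}

\subsection{Means and states}
A \emph{mean} on a set $Y$ is a state on $\ell^\infty(Y)$. The means form a compact convex set $M(Y)$, in which the convex combinations of point evaluations are dense. We abbreviate $\nu(1_V)$ to $\nu(V)$. An action of $G$ on $Y$ induces actions on $\ell^\infty(Y)$ and $M(Y)$ by $(gf)(y)=f(g^{-1}y)$ and $(g\nu)(f)=\nu(g^{-1}f)$.

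If $G_0\leq G$ is amenable, then the permutation representation of $G$ on $\ell^2(G/G_0)$ extends to a unital $*$-representation of $C^*_r(G)$. This is Hulanicki's theorem combined with continuity of induction \cite[Theorems G.3.2 and F.3.5]{BHV}.

Finally, if $\phi$ is a state on $\BB(H)$ and $p$ is a projection, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\phi(p)=1\ \Longrightarrow\ \phi(T)=\phi(pTp)\ \text{ for all }T\in\BB(H).
\end{equation}

\section{An orbit of means}\label{orbit}

Let $G$ be a discrete group, acting on itself by left translation. By Zorn's lemma, $M(G)$ contains a minimal non-empty closed convex $G$-invariant set $K$. Use the Krein--Milman theorem to pick an extreme point $x_0$ of $K$, and put
\[
X=Gx_0\subset K.
\]
In the relative topology $X$ is a Hausdorff space on which $G$ acts by homeomorphisms, and every point of $X$ is extreme in $K$. Note that $\ell^\infty(X)$ consists of all bounded functions on $X$, continuous or not.

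The stabilizer $G_0$ of $x_0$ is amenable. Indeed, a choice of representatives $r$ for the cosets $G_0r$ extends each $f\in\ell^\infty(G_0)$ to $G$ by $\tilde f(hr)=f(h)$, and $f\mapsto x_0(\tilde f)$ is an invariant mean on $G_0$.

\begin{lemma}\label{conc}
Let $\rho\colon\ell^\infty(X)\to\BB(H)$ be a unital $*$-homomorphism, and let $(v_g)_{g\in G}$ be unitaries with $v_g\rho(f)v_g^*=\rho(gf)$ for all $f$ and $g$. Let $S$ be a non-empty closed convex set of states on $\BB(H)$, invariant under each map $\phi\mapsto\phi(v_g^*\,\cdot\,v_g)$. Then for every non-empty open set $U\subset X$ there is $\phi\in S$ with $\phi(\rho(1_U))=1$.
\end{lemma}

\begin{proof}
Define the barycenter map $\beta\colon M(X)\to M(G)$ by
\[
\beta(\nu)(f)=\nu\bigl(y\mapsto y(f)\bigr),\qquad f\in\ell^\infty(G).
\]
It is continuous, affine and $G$-equivariant. It sends evaluation at $y$ to $y$, so its range lies in $K$. The set $L=\{\phi\circ\rho:\phi\in S\}\subset M(X)$ is non-empty, compact, convex and $G$-invariant, and therefore $\beta(L)=K$ by minimality. Fix $x\in U$ and choose $\nu\in L$ with $\beta(\nu)=x$. It remains to show that $\nu(X\sm U)=0$.

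By the definition of the weak$^*$ topology, $X\sm U$ is covered by finitely many sets of the form
\[
V=\{y\in X: y(f)\geq x(f)+1\},\qquad f\in\ell^\infty(G)\text{ real-valued}.
\]
Suppose that $t=\nu(V)>0$ for one of them, and let $\nu_1=t^{-1}\nu(1_V\,\cdot\,)$. Then $\nu=t\nu_1+(1-t)\nu_2$ for some $\nu_2\in M(X)$, so $x=t\beta(\nu_1)+(1-t)\beta(\nu_2)$. As $x$ is extreme in $K$, we get $\beta(\nu_1)=x$. But $\nu_1(V)=1$, so $\beta(\nu_1)(f)\geq x(f)+1$, a contradiction.
\end{proof}

The lemma does not require $g\mapsto v_g$ to be multiplicative. For this reason the cocycle $\sigma$ will play no role. The next proposition is the only place where C*-simplicity is used.

\begin{prop}\label{disp}
Suppose that $G$ is C*-simple and that $F\subset G\sm\{1\}$ is finite. Then there is a non-empty open set $U\subset X$ with $gU\cap U=\emptyset$ for all $g\in F$.
\end{prop}

\begin{proof}
Let $\pi$ be the permutation representation of $G$ on $\ell^2(X)\cong\ell^2(G/G_0)$. Since $G_0$ is amenable, $\pi$ extends to $C^*_r(G)$, and the extension is injective by simplicity. So the canonical trace defines a state on $\pi(C^*_r(G))$, which extends to $\BB(\ell^2(X))$. Thus the set $S$ of states on $\BB(\ell^2(X))$ that vanish on $\pi(g)$ for every $g\neq1$ is non-empty. It is also closed, convex and invariant under conjugation by $\pi(G)$.

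Let $U\subset X$ be non-empty and open, and let $p$ be the projection onto $\ell^2(U)$. Lemma \ref{conc}, with $v_g=\pi(g)$ and $\ell^\infty(X)$ acting by multiplication, gives $\phi\in S$ with $\phi(p)=1$. If $g$ fixes $U$ pointwise, then $p\pi(g)p=p$, so $\phi(\pi(g))=1$ by \eqref{cs}, and hence $g=1$.

Thus each $g\neq1$ moves some point of $U$, and a small enough open neighborhood $U'\subset U$ of that point satisfies $gU'\cap U'=\emptyset$. Start with $U=X$ and shrink in this way once for each $g\in F$.
\end{proof}

\section{Maximal ideals of reduced crossed products}\label{ideals}

Let $(A,G,\alpha,\sigma)$ be a twisted C*-dynamical system, and let $B=A\cp G$ act on $H\otimes\ell^2(G)$. Represent $\ell^\infty(X)$ on the same space by
\[
\rho(f)(\xi\otimes\delta_t)=f(tx_0)\,\xi\otimes\delta_t.
\]
By \eqref{reg}, $\rho(f)$ commutes with $A$ and $\lambda_\sigma(g)\rho(f)\lambda_\sigma(g)^*=\rho(gf)$. So Lemma \ref{conc} applies with $v_g=\lambda_\sigma(g)$. Moreover, for $a\in A$ and $U\subset X$,
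\begin{equation}\label{cut}
\rho(1_U)\,a\lambda_\sigma(g)\,\rho(1_U)=a\,\rho(1_{gU\cap U})\,\lambda_\sigma(g)=0\quad\text{if }gU\cap U=\emptyset.
\end{equation}

\begin{prop}\label{proper}
If $G$ is C*-simple and $J$ is a proper ideal of $B$, then $I_J:=\overline{E(J)}$ is a proper $G$-invariant ideal of $A$.
\end{prop}

\begin{proof}
Since $E$ is an equivariant $A$-bimodule map, $E(J)$ is a $G$-invariant ideal of $A$, possibly not closed. Suppose that it is dense. Then it contains an invertible element, so $E(b)=1$ for some $b\in J$. Choose a finite sum $d=\sum a_g\lambda_\sigma(g)$ with $\|b-d\|<1/2$, and put $c=d-E(d)$. Then $c$ is supported on a finite set $F\subset G\sm\{1\}$, and
\[
\|b-1-c\|=\|(b-d)-E(b-d)\|<1.
\]

Take $U$ as in Proposition \ref{disp}. Let $S$ be the set of states on $\BB(H\otimes\ell^2(G))$ that vanish on $J$. It is closed and convex, it is non-empty because $J$ is proper, and it is invariant under conjugation by each $\lambda_\sigma(g)$ because $J$ is an ideal. Lemma \ref{conc} gives $\phi\in S$ with $\phi(\rho(1_U))=1$. Now $\phi(c)=0$ by \eqref{cs} and \eqref{cut}, while $\phi(b)=0$. Hence $\phi(b-1-c)=-1$, which contradicts the norm estimate.
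\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{ker}, the map $I\mapsto I\bcp G$ sends proper $G$-invariant ideals of $A$ to proper ideals of $B$, it preserves and reflects inclusion, and $J\mapsto J\cap A$ is a left inverse for it. By Proposition \ref{proper} and \eqref{ker}, every proper ideal $J$ of $B$ is contained in a member of its range, namely $I_J\bcp G$. Consequently the maximal ideals of $B$ are precisely the maximal members of the range, and these are the ideals $I\bcp G$ with $I$ a maximal $G$-invariant ideal of $A$.
\end{proof}

\begin{rem}
If one quotes the freeness of the action on $\partial_FG$, as is done in \cite{BK}, the present section is essentially the whole proof. Take $X$ to be an orbit in $\partial_FG$. Then Proposition \ref{disp} follows at once from freeness, and Lemma \ref{conc} from minimality and strong proximality. Section \ref{orbit} is what makes that quotation unnecessary.
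\end{rem}

\section{Tracial states on reduced crossed products}\label{tr}

We keep the notation of Section \ref{ideals}, with $G$ arbitrary.

\begin{proof}[Proof of Theorem \ref{traces}]
The kernel of the action on $X$ is a normal subgroup of $G$ contained in the amenable group $G_0$, so it lies in $R_a(G)$. Hence $g\notin R_a(G)$ moves a point of $X$, and $gU\cap U=\emptyset$ for some non-empty open set $U$. Given a tracial state $\tau$ on $B$, apply Lemma \ref{conc} to the set of all states on $\BB(H\otimes\ell^2(G))$ that extend $\tau$. This gives an extension $\phi$ with $\phi(\rho(1_U))=1$, and then $\tau(a\lambda_\sigma(g))=0$ by \eqref{cs} and \eqref{cut}.
\end{proof}

\end{document}
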